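# Universal Dynamics of a Nonlinear Ring Cavity Driven by a Comb of Weak Signals

Claude

*Autonomous unpublished manuscript*

Keywords: Nonlinear ring cavity; Ikeda map; Multi-frequency driving; Hyperchaos; Invariant manifold

PACS: 42.65.Sf; 05.45.-a; 05.45.Jn

## 1 Introduction

Since the work of Ikeda [1], the ring cavity with a Kerr medium has been a standard example of a passive device that turns a steady input into a chaotic output. With one input frequency it is described by an area-contracting map of the plane, so at most one Lyapunov exponent is positive.

Stationary operation with several input frequencies was studied in [2]. For $n$ non-resonant frequencies Balyakin and Ryskin [3] derived a system of coupled Ikeda maps. When all four-wave matrix elements are equal, it reads

$$
A_j^{t+1}=a_j+\rho A_j^t\exp\left[i\left(\varphi_j+x_t-|A_j^t|^2\right)\right],\qquad x_t=2\sum_{k=1}^n|A_k^t|^2. \tag{1}
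$$

Here $t$ counts round trips and $0<\rho<1$ is the feedback coefficient. The $j$-th input has amplitude $a_j>0$ and detuning $\varphi_j$; its phase has been absorbed into $A_j$. The components interact only through the *common phase* $x_t$. System (1) defines a diffeomorphism $F$ of $\mathbb C^n$.

For $n=2$, the numerical study [3] showed that a weak second signal produces quasi-periodic oscillations and a new route to chaos. Its authors proposed using this signal to control the cavity. They found no regime with two positive Lyapunov exponents.

In this paper we determine how far such control can go when $n$ is large. We prove that, for every $\rho$, **constant input signals can make the cavity reproduce any diffeomorphism of any closed manifold**. The reproduction is as accurate as desired, takes place on an attracting invariant manifold of an iterate of $F$, and persists on an open set of inputs. Each signal may be arbitrarily weak. In particular, (1) has uniformly hyperbolic attractors with any prescribed number of positive exponents. To our knowledge, no hyperchaotic attractor and no uniformly hyperbolic chaotic attractor has previously been established for (1).

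The idea of realizing prescribed dynamics on an invariant manifold comes from work on parabolic equations [4] and neural networks [5], where coefficients or connections are adjustable. Approximation of arbitrary maps by rescaled iterates was developed by Turaev [6] and recently extended to celestial mechanics [7]. In optics, networks of resonators with designed couplings are known to be Turing complete [8]. Hyperbolic attractors in specially designed devices are reviewed in [9]. Closest to our construction is the emulation of networks by time slots of a delay system [10, 11], an idea we borrow. Those works modulate the feedback externally. In (1) the couplings are fixed and nothing is modulated, so the cavity must generate its own clock.

The plan is the following. In Sec. 2 we derive a scalar recurrence for the common phase. In Sec. 3 we construct periodic regimes that evaluate a given polynomial map, and we analyze stability. The main theorem and its consequences are obtained in Sec. 4. Limitations are discussed in Sec. 5.

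## 2 Derivation of the equation for the common phase

Fix an integer $r\ge1$. Throughout, *convergence* of maps means convergence with all derivatives up to order $r+1$, uniformly on bounded sets. The maps concerned have bounded derivatives on bounded sets, so convergence is preserved by composition. Product spaces carry the maximum norm, and $C^k$ norms are maxima over the orders of the derivatives.

To treat all $n$ in one space, we regard the field as a function of the detuning. Let $\mathcal B$ be the algebra of functions $B(\theta)=\sum_m\hat B_me^{im\theta}$ with finite norm $\|B\|=\sum_m(1+|m|)|\hat B_m|$, viewed as a real Banach space. Put

$$
\theta_j=\frac{2\pi j}{n},\qquad \langle B\rangle_n=\frac1n\sum_{j=1}^nB(\theta_j),\qquad \langle B\rangle_\infty=\hat B_0 .
$$

Since $\langle B\rangle_n=\sum_l\hat B_{ln}$, we have $|\langle B\rangle_n-\langle B\rangle_\infty|\le\|B\|/n$.

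For real functions $w,\psi\in\mathcal B$ with $w>0$, we set

$$
a_j^2=w(\theta_j)/n,\qquad \varphi_j=\theta_j+\psi(\theta_j),\qquad A_j=a_jB(\theta_j). \tag{2}
$$

Given an integer $T$, consider the following *extended system*. Its state at time $t$ is $(x_{t-T},\dots,x_{t-1};B^t)\in\mathbb R^T\times\mathcal B$, and

$$
\begin{aligned}
x_t&=\rho^2x_{t-1}+2\langle w(2\operatorname{Re}B^t-1)\rangle_n,\\
B^{t+1}&=1+\rho B^t\exp\left[i\left(\theta+\psi+x_t-w|B^t|^2/n\right)\right].
\end{aligned} \tag{3}
$$

Introduce the defect

$$
\Delta_t=x_t-2\langle w|B^t|^2\rangle_n=\rho^2x_{t-1}-2\langle w|B^t-1|^2\rangle_n. \tag{4}
$$

From $|B^{t+1}-1|=\rho|B^t|$ we get $\Delta_{t+1}=\rho^2\Delta_t$. On the invariant set $\Delta=0$, the sampling (2) takes solutions of (3) to solutions of (1).

We choose the spectral envelope close to a trigonometric polynomial

$$
w_0(\theta)=\frac{p_0}{2}+\frac12\sum_{k=1}^T\rho^{-k}(p_k\cos k\theta-s_k\sin k\theta). \tag{5}
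$$

As $n\to\infty$, $w\to w_0$ and $\psi\to0$, the map (3) converges to the map with averages $\langle\cdot\rangle_\infty$ and with $B^{t+1}=1+\rho e^{i(\theta+x_t)}B^t$. Let

$$
y_{t,k}=x_t+x_{t-1}+\dots+x_{t-k+1},\qquad y_{t,0}=0,
$$

and replace $B$ by a new variable $R$:

$$
B^t=\sum_{k=0}^T\rho^ke^{i(k\theta+y_{t-1,k})}+R^t. \tag{6}
$$

Substitution into the limit map gives

$$
\begin{aligned}
x_{t+1}&=\rho^2x_t+p_0+\sum_{k=1}^T(p_k\cos y_{t,k}+s_k\sin y_{t,k})+4\operatorname{Re}\langle w_0R^{t+1}\rangle_\infty,\\
R^{t+1}&=\rho e^{i(\theta+x_t)}R^t+\rho^{T+1}e^{i((T+1)\theta+y_{t,T+1})}.
\end{aligned} \tag{7}
$$

Let $P_-$ be the projection onto the harmonics $m\le T$, and let $P_+=1-P_-$. Write

$$
R=\kappa V_-+\kappa^{-1}V_+,\qquad V_\pm\in P_\pm\mathcal B. \tag{8}
$$

The part $V_+$ does not contribute to $\langle w_0R\rangle_\infty$. It does not affect $V_-$ either, because multiplication by $e^{i\theta}$ raises harmonics. The source term in the second line of (7) lies in $P_+\mathcal B$. Hence, as $\kappa\to0$, system (7) converges to

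$$
x_{t+1}=\rho^2x_t+p_0+\sum_{k=1}^T(p_k\cos y_{t,k}+s_k\sin y_{t,k}), \tag{9}
$$

$$
V_\pm^{t+1}=\rho e^{ix_t}P_\pm(e^{i\theta}V_\pm^t).
$$

Over $T$ steps the last equation gives

$$
V_\pm^T=e^{i(x_0+\dots+x_{T-1})}L_\pm V_\pm^0,\qquad \|L_\pm\|\le(1+T)\rho^T, \tag{10}
$$

where $L_\pm V=\rho^TP_\pm(e^{iT\theta}V)$.

The coefficients of the recurrence (9) are at our disposal. The only restriction is $w_0>0$, which holds when $p_0$ is large enough.

## 3 Periodic regimes and stability analysis

We first make (9) sustain a train of phase pulses of height $\pi$ modulo $2\pi$, one every $T$ round trips. The cosine has zero slope at multiples of $\pi$. The cosine terms can therefore turn these pulses into any periodic forcing without responding linearly to small deviations.

Let $\sigma_{t,k}=-1$ if one of the numbers $t,t-1,\dots,t-k+1$ is a multiple of $T$, and let $\sigma_{t,k}=1$ otherwise ($1\le k\le T$). For any sequence $Z$, write $Y_{t,k}[Z]=Z_t+\dots+Z_{t-k+1}$.

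**Lemma 1.** *Let real numbers $s_k$ and real $T$-periodic sequences $\alpha_t,\beta_t$ be given. For each $\delta\in(0,1]$ there are coefficients $p_0,\dots,p_T$ with $w_0>0$, and $T$-periodic sequences $\bar x_t,\bar X_t$, with the following property. After the substitution*

$$
x_t=\bar x_t+\delta(\bar X_t+Z_t), \tag{11}
$$

*the recurrence (9) converges, as $\delta\to0$, to*

$$
Z_{t+1}=\alpha_tZ_t+\sigma_{t,1}Z_t^2+\beta_t+\sum_{k=1}^Ts_k\sigma_{t,k}Y_{t,k}[Z]. \tag{12}
$$

*Proof.* Call $\bar x$ admissible if $\bar x_t\in\pi+2\pi\mathbb Z$ at multiples of $T$ and $\bar x_t\in2\pi\mathbb Z$ at all other times. Along such a sequence, $\cos y_{t,k}=\sigma_{t,k}$ and $\sin y_{t,k}=0$.

Let $f_t$ be a $T$-periodic sequence independent of $\delta$. We seek an admissible periodic $\bar x$, and coefficients $p_1=-2/\delta+\tilde p_1$ and $p_k=\tilde p_k$ for $k\ge2$, such that

$$
\bar x_{t+1}-\rho^2\bar x_t=p_0+\sum_{k=1}^Tp_k\sigma_{t,k}-\delta f_t. \tag{13}
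$$

For any $p_0$, the equation $\xi_{t+1}-\rho^2\xi_t=p_0-2\sigma_{t,1}/\delta$ has a unique $T$-periodic solution. Round it to an admissible periodic $\bar x$ with $|\bar x_t-\xi_t|\le\pi$. Then (13) becomes

$$
\sum_{k=1}^T\sigma_{t,k}\tilde p_k=\delta f_t+(\bar x-\xi)_{t+1}-\rho^2(\bar x-\xi)_t,\qquad 0\le t<T.
$$

In this range $\sigma_{t,k}=1$ for $k\le t$ and $\sigma_{t,k}=-1$ for $k>t$. The first row of this matrix is $-(1,\dots,1)$, and the differences of successive rows are twice the first $T-1$ unit vectors. The matrix is therefore invertible. Thus the $\tilde p_k$ exist and are bounded independently of $\delta$ and $p_0$. For each $\delta$ we can now take $p_0$ so large that $w_0>0$.

With $x=\bar x+\delta X$ and $Y_{t,k}=Y_{t,k}[X]$, equations (9) and (13) give

$$
X_{t+1}=\rho^2X_t+f_t+\frac1\delta\sum_k\sigma_{t,k}\left[p_k(\cos\delta Y_{t,k}-1)+s_k\sin\delta Y_{t,k}\right].
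$$

As $\delta\to0$, this converges to

$$
X_{t+1}=\rho^2X_t+f_t+\sigma_{t,1}X_t^2+\sum_ks_k\sigma_{t,k}Y_{t,k}.
$$

Finally put $X=\bar X+Z$ with $\bar X_t=\sigma_{t,1}(\alpha_t-\rho^2)/2$, and choose $f_t$ so that the constant term equals $\beta_t$. This gives (12). ∎

The delayed couplings in (12) act at all times, whereas the gain $\alpha_t$ can be chosen separately in each time slot. We use weak couplings and amplify their effect only in selected slots. These slots are placed so that all their mutual distances differ, as is done with frequencies in [12].

**Lemma 2.** *Let $G:\mathbb R^d\to\mathbb R^d$ be a polynomial map. For every sufficiently large $T$ divisible by 4, there are a linear surjection $\Pi:\mathbb R^T\to\mathbb R^d$ and a polynomial map $\mathcal E:\mathbb R^d\to\mathbb R^T$ with $\Pi\circ\mathcal E=G$ and the following property. For suitable coefficients of (12) depending on $\mu>0$, and suitable $T$-periodic exponents $\ell_t$, put*

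$$
Z_t=\mu^{\ell_t}z_t. \tag{14}
$$

*Then the map $(z_{-T},\dots,z_{-1})\mapsto(z_0,\dots,z_{T-1})$ converges to $\mathcal E\circ\Pi$ as $\mu\to0$.*

*Proof.* By the identity $4\xi\zeta=(\xi+\zeta)^2-(\xi-\zeta)^2$, the value $G(u)$ can be computed by a finite list of gates $v_1,\dots,v_N$, each the square of an affine function. We arrange the list as follows:

- The first $2d$ gates are $(u_i\pm1)^2$.
- Every later gate depends only on gates that precede it.
- The last $2d$ gates, distinct from the first $2d$, are $(G_i(u)\pm1)^2$.

Then $G(u)$ is a linear function of the last $2d$ gates. Feed this function back as the argument $u$ of the first gates. Iteration of $G$ becomes the cyclic update

$$
v_j\leftarrow\Big(b_j+\sum_{i\ne j}c_{ji}v_i\Big)^2,\qquad j=1,\dots,N. \tag{15}
$$

Let $\tau_j=2^{j+2}$ and $T>2\tau_N$. Assign the time slots as in the table.

| $t \bmod T$ | role | $\ell_t$ |
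|---|---|---|
| $\tau_j$ | input of gate $j$ | 8 |
| $\tau_j+1$ | amplified input | 2 |
| $\tau_j+2$ | output of gate $j$ | 4 |
| all others | idle | 5 |

Put $\alpha_t=\mu^{-6}$ for $t\equiv\tau_j$ and $\beta_t=\mu^8b_j$ for $t+1\equiv\tau_j$. Let both vanish at all other times.

For each ordered pair $i\ne j$, let $k\in[1,T-3]$ be the residue of $\tau_j-\tau_i-3$ modulo $T$. Add $\mu^4c_{ji}\sigma_{\tau_j-1,k}$ to $s_{k+1}$ and subtract it from $s_k$, starting from $s=0$. This pair contributes to (12) the term

$$
\mu^4c_{ji}\sigma_{\tau_j-1,k}\left(\sigma_{t,k+1}Y_{t,k+1}-\sigma_{t,k}Y_{t,k}\right). \tag{16}
$$

For bounded $z$ this term is always $O(\mu^6)$. If $t-k\not\equiv0\pmod T$, the bracket equals $\sigma_{t,k}Z_{t-k}$.

Suppose that $t+1\equiv\tau_m$ is an input slot. Then

$$
t-k\equiv\tau_m-\tau_j+\tau_i+2\pmod T.
$$

This number is 2 modulo 4, so it is not a multiple of $T$, and it is either an output slot or an idle slot. It is the output slot of gate $l$ only if $\tau_m+\tau_i=\tau_j+\tau_l$. Since the $\tau$'s are distinct powers of 2 and $i\ne j$, this forces $j=m$ and $l=i$. In that case (16) equals $\mu^8c_{mi}z_{t-k}$. Otherwise it is $O(\mu^9)$. The slot $t$ itself is idle, so $Z_t^2=O(\mu^{10})$.

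In an amplified slot the leading term of (12) is $\mu^{-6}Z_t=\mu^2z_t$. In an output slot it is $Z_t^2=\mu^4z_t^2$. An idle slot follows an output slot or another idle slot, so it receives only $O(\mu^6)$. After division by $\mu^{\ell_{t+1}}$ we obtain

$$
z_{\tau_j}=b_j+\sum_{i\ne j}c_{ji}v_i+O(\mu),\qquad
z_{\tau_j+1}=z_{\tau_j}+O(\mu),\qquad
z_{\tau_j+2}=z_{\tau_j+1}^2+O(\mu),
$$

and $z_t=O(\mu)$ in idle slots. Here $v_i$ is the most recent value of $z$ in the output slot of gate $i$. All remainders are polynomials in $\mu$ and $z$, so derivatives converge as well.

The limit performs the update (15). It uses the previous period only through the linear function $\Pi$ of the last $2d$ outputs that defines $u$. Hence it has the form $\mathcal E\circ\Pi$ with $\Pi\circ\mathcal E=G$. ∎

We now turn to stability. Let $g$ be a smooth diffeomorphism of a closed manifold $M$. Embed $M$ in some $\mathbb R^d$, on such a scale that its closed 1-neighborhood $\mathcal N$ lies inside a tubular neighborhood. Denote the nearest-point projection by $\mathrm{pr}$.

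Let $D$ be the closed unit ball of a Banach space $E$. For $p=(u,v)\in\mathcal N\times D$, define the base point $b(p)=\mathrm{pr}(u)$ and the height $h(p)=(u-\mathrm{pr}(u),v)$. The fibers of $b$ are convex. A *section* $\gamma$ assigns to each $m\in M$ the height of a point in the fiber over $m$. We denote this point by $m+\gamma(m)$.

The next lemma is the usual graph transform [13]. We include its proof because we need a threshold independent of $E$.

**Lemma 3.** *For $0<\varepsilon<1$ there is $\eta>0$, depending only on $M,g,r,\varepsilon$, with the following property. Let $\Phi:\mathcal N\times D\to\mathbb R^d\times E$ be within $\eta$ of $(u,v)\mapsto(g(\mathrm{pr}\,u),0)$ in $C^{r+1}$. Then $\Phi$ maps $\mathcal N\times D$ into itself. There are a $C^r$ section $\gamma$ with $|\gamma|\le1/2$ and a diffeomorphism $\tilde g$, $\varepsilon$-close to $g$ in $C^r$, such that*

$$
\Phi(m+\gamma(m))=\tilde g(m)+\gamma(\tilde g(m)).
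$$

*Moreover, $\omega(p)=|h(p)-\gamma(b(p))|$ satisfies $\omega\circ\Phi\le\varepsilon\omega$.*

*Proof.* The constants $C$ below depend only on $M,g,r$. The maps $b\circ\Phi$ and $h\circ\Phi$ are $C\eta$-close in $C^{r+1}$ to $g\circ b$ and to $0$. In particular $\Phi$ preserves $\mathcal N\times D$, and both maps are $C\eta$-Lipschitz along fibers.

Let $\gamma$ be a section with $\|\gamma\|_{C^{r+1}}\le1/2$. The map $g_\gamma(m)=b(\Phi(m+\gamma(m)))$ is $C\eta$-close to $g$ in $C^{r+1}$. For small $\eta$ it is a diffeomorphism whose inverse is bounded in $C^{r+1}$. The image of the graph of $\gamma$ is therefore the graph of

$$
\Gamma\gamma=h\big(\Phi(\cdot+\gamma(\cdot))\big)\circ g_\gamma^{-1},\qquad \|\Gamma\gamma\|_{C^{r+1}}\le C\eta\le\tfrac12.
$$

Compare the image of any point $p$ with the image of the point of the graph in the same fiber. The Lipschitz bounds along fibers and for $\Gamma\gamma$ give

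$$
|h(\Phi p)-\Gamma\gamma(b(\Phi p))|\le C\eta\,|h(p)-\gamma(b(p))|. \tag{17}
$$

Taking $p$ on the graph of a second section shows that $\Gamma$ contracts the supremum norm. The iterates of the zero section thus converge uniformly. They stay bounded in $C^{r+1}$, so by interpolation they converge in $C^r$. The limit $\gamma$ is invariant. We take $\tilde g=g_\gamma$, and the last assertion is the limit of (17). ∎

## 4 Results and Discussion

We can now combine the three lemmas.

**Theorem.** *Let $0<\rho<1$, $r\ge1$ and $0<\varepsilon<1$, and let $g$ be a smooth diffeomorphism of a closed manifold $M$. There are numbers $T,n_0,P$ such that for every $n\ge n_0$ the following holds on a nonempty open set of inputs $(a_j,\varphi_j)_{j=1}^n$, all satisfying $a_j^2\le P/n$.*

*(i) There are a $C^r$ embedding $\iota:M\to\mathbb C^n$ and a diffeomorphism $\tilde g$ of $M$, $\varepsilon$-close to $g$ in $C^r$, such that*

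$$
F^T\circ\iota=\iota\circ\tilde g.
$$

*(ii) The manifold $\Lambda=\iota(M)$ is attracting. There is a constant $C$ such that, for all $A$ near $\Lambda$ and all $\nu\ge0$,*

$$
\operatorname{dist}(F^{\nu T}A,\Lambda)\le C\varepsilon^\nu\operatorname{dist}(A,\Lambda).
$$

*Proof.* Take $\eta$ from Lemma 3. We fix the remaining quantities in the following order.

1. Choose a polynomial map $G$ with $\|G-g\circ\mathrm{pr}\|_{C^{r+1}(\mathcal N)}<\eta$. Choose $T$ as in Lemma 2, with $(1+T)\rho^T<\eta$.

2. Let $\Pi^+$ be a right inverse of $\Pi$. Write $z=\Pi^+u+\chi^{-1}z'$ with $u=\Pi z$ and $z'\in\ker\Pi$. In these coordinates $\mathcal E\circ\Pi$ becomes
$$
(u,z')\mapsto\big(G(u),\ \chi(\mathcal E(u)-\Pi^+G(u))\big).
$$
Fix $\chi>0$ so small that the second component has $C^{r+1}$ norm less than $\eta$ on $\mathcal N$.

3. By Lemma 2, fix $\mu$ so that the period map of (12) is at distance less than $\eta$ from $(g(\mathrm{pr}\,u),0)$ in $C^{r+1}$, on the set $u\in\mathcal N$, $|z'|\le1$.

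4. By Lemma 1, fix $\delta$ so that the same is true for (9). By (11), the phase $x_0+\dots+x_{T-1}$ in (10) has derivatives $O(\delta)$ with respect to $(u,z')$. We may therefore also require that $V_\pm^T$ have $C^{r+1}$ norm less than $\eta$ for $\|V_\pm^0\|\le1$. This step determines $w_0>0$.

5. Fix $\kappa$ in (8) so that these strict inequalities hold for (7).

6. The coordinates given by (6), (8), (11), (14) and step 2 are now fixed, and they do not depend on $n$. Choose $n_0$ and a bounded open neighborhood $\mathcal U$ of $(w_0,0)$, with $w>0$ on it, so that the inequalities hold for (3) whenever $n\ge n_0$ and $(w,\psi)\in\mathcal U$.

Sampling at the points $\theta_j$ is a continuous linear surjection, hence an open map. Thus (2) takes $\mathcal U$ onto an open set of inputs, and on this set $a_j^2\le P/n$ for a constant $P$.

The $T$-th iterate $\Phi$ of (3) satisfies the hypothesis of Lemma 3 with $E=\ker\Pi\times P_-\mathcal B\times P_+\mathcal B$. We obtain a compact manifold $\hat\Lambda$ in the extended space, with $\Phi(\hat\Lambda)=\hat\Lambda$. Since $\Delta\circ\Phi=\rho^{2T}\Delta$, the defect vanishes on $\hat\Lambda$.

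Let $S$ be the map sending an extended state to $A=(a_jB(\theta_j))_j$. On the set $\Delta=0$ we have $S\circ\Phi=F^T\circ S$. Define $\iota(m)$ as the image under $S$ of the point of $\hat\Lambda$ over $m$. Then $F^T\circ\iota=\iota\circ\tilde g$.

Every $p\in\hat\Lambda$ is the image under $\Phi$ of another point of $\hat\Lambda$. Its stored phases are therefore the values of $2\sum_j|A_j|^2$ at $F^{-T}(Sp),\dots,F^{-1}(Sp)$. The coordinate $u$ is an affine function of these phases, and $m=\mathrm{pr}(u)$. So $\iota$ has a smooth left inverse defined near $\Lambda$, and it is an embedding. This proves (i).

Now let $A$ be close to $\Lambda$, and let $A^*=Sp^*$, with $p^*\in\hat\Lambda$, be a nearest point of $\Lambda$. Add to the function $B$ of $p^*$ a trigonometric polynomial that interpolates the values $(A_j-A_j^*)/a_j$ and depends linearly on them. Then reset $x_{-1}=2\rho^{-2}\langle w|B-1|^2\rangle_n$.

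By (4), the resulting state $p$ has $\Delta=0$. It also satisfies $Sp=A$ and $|p-p^*|\le C|A-A^*|$. The changes of coordinates are Lipschitz on bounded sets, so Lemma 3 gives

$$
\operatorname{dist}(F^{\nu T}A,\Lambda)\le C'\omega(\Phi^\nu p)\le C'\varepsilon^\nu\omega(p)\le C''\varepsilon^\nu|A-A^*|.
$$

This proves (ii). ∎

The proof shows that the simulated state can be read from the total intensity alone. It also shows that one may take equally spaced detunings ($\psi=0$) and adjust only the amplitudes. Since the set of inputs is open, the carrier frequencies can be chosen non-resonant, as the derivation of (1) requires.

The effect is collective. A single signal of amplitude $a$ drives the cavity into the disc $|A|\le2a/(1-\rho)$, where the map has derivative of norm at most $\rho(1+2|A|^2)$. For large $n$, each of our signals acting alone would therefore give a globally stable steady state.

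Taking $M$ to be a torus gives attracting invariant tori of any dimension. Taking $g$ structurally stable gives its dynamics exactly, up to topological conjugacy. The following case concerns hyperchaos.

**Corollary.** *For every $\rho\in(0,1)$, every $q\ge1$ and all sufficiently large $n$, there is an open set of inputs for which (1) has a uniformly hyperbolic attractor with $q$ unstable directions. It carries an invariant measure with exactly $q$ positive Lyapunov exponents, which gives the time averages of Lebesgue almost every orbit in its basin.*

*Proof.* Let $g$ be the product of $q$ copies of the cat map, acting on $\mathbb T^{2q}$. For small $\varepsilon$, the map $\tilde g$ is Anosov, is topologically conjugate to $g$, and has $q$ unstable directions [14].

Differentiating (ii) at a point of $\Lambda$ shows that $DF^{\nu T}$ has norm at most $C\varepsilon^\nu$ on the quotient of the tangent space by the tangent space of $\Lambda$. Thus the unstable bundle of $\tilde g$ is uniformly expanded, and the quotient by this bundle is uniformly contracted. It follows that $\Lambda$ is hyperbolic for $F^T$, and that $\bigcup_{t=0}^{T-1}F^t(\Lambda)$ is a transitive hyperbolic attractor of $F$.

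A transitive hyperbolic attractor of a $C^2$ diffeomorphism carries a measure that gives the time averages of almost every point of its basin [15]. ∎

Both the number of signals and their total power must grow with $q$, as the first part of the next statement shows. The second part shows that its bound on $q$ is attained if the invariant set is not required to attract. The proofs use the pairing of exponents for conformally symplectic systems (cf. [16]) and the anti-integrable limit [17].

**Proposition.** *(a) If an ergodic invariant probability measure of (1) has $q$ nonnegative Lyapunov exponents, then*

$$
q\le n,\qquad \sum_ja_j^2\ge\frac q3(1-\rho)^2\ln\frac1\rho.
$$

*(b) If $I=\min_ja_j^2$ exceeds a constant depending on $n$ and $\rho$, then for any detunings $F$ has a hyperbolic set with $n$ unstable directions, conjugate to the full shift on $2^n$ symbols.*

*Proof.* Let $K$ be the $n\times n$ matrix with 1 on the diagonal and 2 elsewhere. Its eigenvalues are $2n-1$ and, for $n>1$, $-1$, so it is invertible.

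(a) Up to unitary factors, $DF$ is $\rho$ times the shear $(\xi,\zeta)\mapsto(\xi,\zeta+2Q\xi)$, where $Q_{jk}=K_{jk}|A_j||A_k|$. Since $Q$ is symmetric, $DF/\rho$ is symplectic. The exponents are therefore symmetric about $\ln\rho<0$, which gives $q\le n$.

The singular values of $DF$ are $\rho\exp(\pm\operatorname{arsinh}|\lambda_j|)$, where the $\lambda_j$ are the eigenvalues of $Q$. The matrix $Q$ is the difference of two nonnegative matrices with traces $2\sum|A_j|^2$ and $\sum|A_j|^2$. Hence $\sum|\lambda_j|\le3\sum|A_j|^2$. On the support of an invariant measure, $|A_j|\le a_j/(1-\rho)$. The sum of the $q$ largest exponents is thus at most

$$
q\ln\rho+3(1-\rho)^{-2}\sum_ja_j^2,
$$

and this sum is nonnegative by assumption.

(b) Put $J_j^t=|A_j^t|^2$, $\vartheta_j^t=\arg(A_j^{t+1}-a_j)$ and $\zeta_j^t=\arg A_j^t$. The triangle with sides $a_j$, $\rho(J_j^t)^{1/2}$, $(J_j^{t+1})^{1/2}$ determines $\vartheta_j^t$ and $\zeta_j^{t+1}$ in $(-\pi,\pi)$ up to a common sign.

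For $J^t$ and $J^{t+1}$ within a bounded distance of $J^*=(a_j^2)_j$, this triangle is nondegenerate, with sides nearly in the ratio $1:\rho:1$. The derivatives of the angles with respect to $J$ are then $O(1/I)$. For any $m\in\mathbb Z^n$, solutions of

$$
J^t-J^*=K^{-1}\left(\vartheta^t-\zeta^t+2\pi m-\varphi-KJ^*\right) \tag{18}
$$

give orbits of $F$. Choose $m$ so that $|2\pi m-\varphi-KJ^*|_\infty\le\pi$.

For large $I$ and any choice of signs, the right side of (18) is a contraction of the ball $\sup_t|J^t-J^*|_\infty\le3\pi\|K^{-1}\|_\infty$. Its fixed point depends continuously on the signs in the product topology. The signs are recovered as those of $\operatorname{Im}A_j^{t+1}$. This gives the conjugacy.

The pair $(J^{t-1},J^t)$ serves as local coordinates, and linearization of (18) gives

$$
|dJ^t|\le\frac CI\left(|dJ^{t-1}|+|dJ^t|+|dJ^{t+1}|\right).
$$

For large $I$, the cone $|dJ^t|\ge|dJ^{t-1}|$ is therefore strictly invariant and expanded under $F$. The same holds for the opposite cone under $F^{-1}$. Hyperbolicity with $n$ unstable directions follows from the cone criterion [14]. ∎

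In particular, the two-frequency map has hyperchaotic orbits. This does not conflict with the computations of [3], which concern attractors at a weak second signal.

## 5 Concluding remarks

We have shown that a passive ring cavity with fixed feedback and fixed nonlinearity can be programmed by the spectrum of a constant input. A dense comb gives the common phase an adjustable memory. This memory sustains a clock, and small deviations from the clock evaluate any polynomial map. As a result, every diffeomorphism of a closed manifold is approximated on an attracting manifold, and robust hyperchaos occurs in every order. The theorem uses only cross-phase modulation: the self-phase term disappears in the limit $n\to\infty$, so its coefficient could be arbitrary.

The theorem is an existence result. Our construction needs very many signals and a large total power, and its parameter windows and basins may be very small. We have not estimated these quantities. We have not shown that the construction works in the presence of a prescribed strong primary signal, and we leave open whether two frequencies suffice for a hyperchaotic attractor. Finally, all statements concern the model (1), whose neglect of dispersion, transverse effects and coherent four-wave mixing becomes harder to justify as the number of frequencies grows.
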